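\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\eps}{\epsilon}

\title{Bounded-memory phase transitions for adaptively detecting\\ a planted clique in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of a random graph on $n$ vertices must be read to detect a planted clique of size $k$? Degree counting reads $\widetilde O((n/k)^3)$ entries of the adjacency matrix, and the published evidence for its optimality concerns only non-adaptive algorithms. We prove unconditional lower bounds for fully adaptive algorithms with unlimited computation, provided that they read no entry twice and carry at most $n^{1-\eps}/k$ bits from one query to the next. Such an algorithm needs $(n/k)^3n^{-o(1)}$ queries. It needs $n^{2-o(1)}$ queries when $k=o(\sqrt{n\log n})$, and it cannot achieve vanishing error at all when $k=O(\sqrt n)$. A non-adaptive test with $O(\log n)$ bits of memory matches all three bounds. Within this class, then, adaptivity does not improve the exponent, and strongly sublinear time becomes possible exactly at $k=\Theta(\sqrt{n\log n})$.

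We also rule out strongly sublinear detection at $k=o(\sqrt{n\log n})$ for non-adaptive polynomials of degree $O(\log n)$. For edge streams with a constant number of passes and $k\le n^{1/2-\eps}$, we prove a memory lower bound of $n^{1-o(1)}/k$. This improves on the known bound $n^2/k^4$ for $k$ polynomially larger than $n^{1/3}$.
\end{abstract}

\section{Introduction}

The planted clique problem~\cite{Jer92,Kuc95} is the standard example of an inference task whose statistical and computational thresholds appear to differ. One must decide whether a graph was drawn from $G(n,1/2)$, or from $G(n,1/2)$ with a clique added on $k$ random vertices. Exhaustive search succeeds once $k$ exceeds a constant times $\log n$, while polynomial-time algorithms are known only for $k=\Omega(\sqrt n)$~\cite{AKS98}.

A second gap appears above $\sqrt n$, where one can hope to leave most of the graph unread. With unlimited resources, $\widetilde\Theta((n/k)^2)$ queries to the adjacency matrix are necessary and sufficient~\cite{RS20}. The fastest known algorithm estimates degrees and takes time $\widetilde O((n/k)^3)$ when $k\ge C\sqrt{n\log n}$~\cite{MAC20}. Mardia, Verchand and Wein~\cite{MVW24} proved that the exponent $3$ is optimal for algorithms that fix their queries in advance and apply a low-degree polynomial to the answers. They left three questions. Does adaptivity help? Does the barrier persist for algorithms other than low-degree polynomials? Is \emph{strongly sublinear} time, meaning $n^{2-\Omega(1)}$, attainable for $\sqrt n\lesssim k\ll\sqrt{n\log n}$?

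We answer all three questions, unconditionally, for algorithms that are limited by memory. A \emph{read-once algorithm} chooses each query adaptively and may perform any computation. It never repeats a query, and it keeps only $S$ bits between queries. Degree counting is of this form with $S=O(\log n)$. So is the algorithm of~\cite{RS20}, with $S=\widetilde O((n/k)^2)$. Our main result (Theorem~\ref{thm:main}) shows that memory up to $n^{1-\eps}/k$, even combined with adaptivity, does no better than logarithmic memory. Table~\ref{tab} gives the resulting phase diagram.

\begin{table}[h]
\centering
\begin{tabular}{l|l}
Clique size & Queries needed for vanishing error\\ \hline
$k=O(\sqrt n)$ & no number suffices\\
$\sqrt n\ll k\ll\sqrt{n\log n}$ & $n^{2-o(1)}$\\
$k=\Theta(\sqrt{n\log n})$ & between $n^{3/2-o(1)}$ and $n^{2-\Omega(1)}$\\
$k\ge5\sqrt{n\log n}$ & $(n/k)^3\,n^{\pm o(1)}$
\end{tabular}
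\caption{Adaptive read-once algorithms with memory between $C\log n$ and $n^{1-\eps}/k$. The lower bounds are Theorem~\ref{thm:main} and the upper bounds are Theorem~\ref{thm:upper}.}
\label{tab}
\end{table}

Two further results show that these barriers are not peculiar to one model. Theorem~\ref{thm:passes} allows a non-adaptive algorithm to reread its queries a constant number of times. Theorem~\ref{thm:ld} answers the third question in the low-degree model of~\cite{MVW24}.

Some limit on rereading seems unavoidable with present techniques. Without one, our bound would apply to any branching program that looks for a clique of size $3\log_2m$ among $m=\Theta((n/k)\log n)$ of the vertices. It would then give a time lower bound of $N^{3/2-o(1)}$ for small-space programs on $N$ input bits. The bounds of this kind known to us for explicit Boolean functions are barely superlinear~\cite{BSSV03}.

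\subsection{Further related work}

\paragraph{Query complexity of planted subgraphs.}
The threshold $(n/k)^3$ for efficient algorithms was conjectured in~\cite{MAC20,HMP21}. It was derived from the planted clique conjecture for non-adaptive rectangular query patterns in~\cite{MAC20}, which also asked about the range $k=o(\sqrt{n\log n})$. Non-adaptive query bounds for general planted subgraphs appear in~\cite{Hul26}.

\paragraph{Streaming lower bounds.}
The closest memory lower bounds are those of Rashtchian, Woodruff, Ye and Zhu~\cite{RWYZ21} and of Garg, Hastings, Pabbaraju and Sharan~\cite{GHPS26}. Both give $\widetilde\Omega(n^2/(rk^4))$ bits for $r$ passes. The first concerns edges in an adversarial order, and the second concerns a bipartite variant in which whole adjacency lists arrive. These bounds become trivial as $k$ approaches $\sqrt n$. Ours holds for every order of the edges and stays above $n^{1/2-o(1)}$. Since edge counting succeeds for $k\gg\sqrt n$, the memory required jumps at the threshold. The earlier bounds cover many passes, and in the case of~\cite{GHPS26} whole-list updates, which ours do not.

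\paragraph{Read-once branching programs.}
Read-once algorithms are read-once branching programs with an adaptive variable order. Unconditional memory lower bounds for statistical problems in related models go back at least to Raz~\cite{Raz19}. Our error decomposition adapts an idea of Forbes and Kelley~\cite{FK18}, building on~\cite{HLV18}: cut the program at the moment a Fourier term first becomes large, and use only boundedness of the remainder. Lemma~\ref{lem:level} is a martingale form of the level-1 inequality~\cite{OD14}. The new ingredients are to truncate in the hidden clique variables, and to control the truncated likelihood under adaptive queries (Lemmas~\ref{lem:moment} and~\ref{lem:few}).

\subsection{Open problems}

\begin{itemize}
\item \emph{Optimal memory.} We expect the lower bounds to hold up to memory $(n/k)^{2-\eps}$, which would match~\cite{RS20}, but our proof stops at $n/k$. A state that stores $S\gg n/k$ entries of one row has a likelihood that is far from every polynomial of bounded degree.
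\item \emph{The critical window.} We do not determine the query exponent at $k=\sqrt{\alpha n\log n}$ for small constant $\alpha$.
\item \emph{Adaptive rereading.} Can Theorem~\ref{thm:main} be extended to adaptive algorithms that read each entry a bounded number of times?
\end{itemize}

\section{Problem setup and main results}

Throughout, $n\to\infty$, $k=k(n)\to\infty$, $p=k/n$, and logarithms are natural.

\begin{definition}[Null and planted distributions]
A graph is a vector $Y\in\{\pm1\}^{\binom{[n]}2}$. Under $\QQ$ it is uniform. Under $\PP$ we draw a uniform $k$-subset $K\subseteq[n]$, set $Y_e=1$ for all $e\subseteq K$, and draw the other entries uniformly. The \emph{advantage} of a test is $|\PP(\mathrm{accept})-\QQ(\mathrm{accept})|$.
\end{definition}

\begin{definition}[Read-once algorithm]
A read-once algorithm with memory $S$ and $q\le n^2$ queries passes through states $W_0,\dots,W_q\in\{0,1\}^S$, where $W_0$ is fixed. At step $t$ it makes a selection $e_t$, which is a function of $t$ and $W_{t-1}$. Either $e_t$ is a pair of vertices and the algorithm receives $y_t=Y_{e_t}$, or $e_t=\star$ and it receives a fresh fair sign $y_t$. The state $W_t$ is a function of $t$, $W_{t-1}$ and $y_t$, and the output is a function of $W_q$. No run may select a pair twice. The \emph{query degree} is the largest number of selected pairs, in any run, that contain a common vertex.
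\end{definition}

\begin{definition}[Multi-pass algorithm]
An $r$-pass algorithm fixes a \emph{mask} $M\subseteq\binom{[n]}2$ and an ordering of it. It reads the entries in $M$ in that order $r$ times, and keeps $S$ bits between consecutive reads.
\end{definition}

In both models all the functions involved are arbitrary. They may depend on $n$, on $k$, and on a random string independent of $Y$ that is not counted as memory. In the proofs of lower bounds we fix this string to a value that maximizes the advantage.

\begin{theorem}[Adaptive lower bound]\label{thm:main}
Fix $\eps>0$. Consider any sequence of read-once algorithms with $q$ queries and memory $1\le S\le n^{1-\eps}/k$.
\begin{itemize}
\item[(a)] If $q\le n^{-\eps}(n/k)^3$, the advantage tends to $0$.
\item[(b)] If $k=o(\sqrt{n\log n})$ and $q\le n^{2-\eps}$, the advantage tends to $0$.
\item[(c)] For every $q$, the advantage tends to $0$ if $k=o(\sqrt n)$, and is bounded away from $1$ if $k=O(\sqrt n)$.
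\end{itemize}
\end{theorem}

\begin{theorem}[Multi-pass lower bound]\label{thm:passes}
Fix $\eps>0$ and $r\ge1$, and let $1\le S\le n^{1-\eps}/k$. If $|M|\le n^{-\eps}(n/k)^3$ or $k\le n^{1/2-\eps}$, then every sequence of $r$-pass algorithms with mask $M$ and memory $S$ has advantage tending to $0$.
\end{theorem}

\begin{theorem}[Low-degree lower bound]\label{thm:ld}
Fix $\eps>0$, and let $k=o(\sqrt{n\log n})$ and $|M|\le n^{2-\eps}$. Then every sequence of polynomials $f$ of degree $O(\log n)$ in $(Y_e)_{e\in M}$ satisfies
\[|\EE_\PP f-\EE_\QQ f|\le o(1)\cdot\sqrt{\mathrm{Var}_\QQ f}.\]
In particular, no such sequence weakly separates $\PP$ and $\QQ$ in the sense of~\cite{MVW24}.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
There is a non-adaptive read-once algorithm with memory $O(\log n)$, running time $\widetilde O(q)$ and advantage tending to $1$ in each of these cases:
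\begin{itemize}
\item[(a)] $k\ge5\sqrt{n\log n}$ and $q=O((n/k)^3\log^2n)$;
\item[(b)] $k\ge\sqrt{\alpha n\log n}$ and $q=n^{2-\eta}$, for constants $\alpha>0$ and $0<\eta<\min\{1/2,\alpha/16\}$;
\item[(c)] $k=\omega(\sqrt n)$ and $q=n^2$.
\end{itemize}
\end{theorem}

The theorems are proved in order in Sections~\ref{sec:main}--\ref{sec:upper}. Theorem~\ref{thm:upper} is a routine variant of degree counting~\cite{Kuc95,MAC20}, and we include it to show that the lower bounds are attained within the class.

\subsection{Overview of the lower bound proof}

\paragraph{Step 1: Reducing to small query degree.}
As in~\cite{MVW24}, an algorithm with $q\ll p^{-3}$ can query only $o(1/p)$ vertices more than $p^{-2}$ times, and these vertices should miss the clique. Here they are chosen adaptively. We therefore record them in the state, and later prove that the final state is almost independent of the clique.

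\paragraph{Step 2: Truncating the likelihood.}
Let $x$ be the indicator vector of the clique. Each answer multiplies the likelihood of $x$ by a quadratic polynomial. After each answer we discard the terms of degree above a constant $b$. The later steps of the algorithm cannot amplify a discarded term in $L^1$. Moreover, the term matters only through its conditional expectation given the current state. So it suffices to show that the top coefficients become tiny once they are averaged in this way.

\paragraph{Step 3: Bounding each coefficient.}
The coefficients form a finite linear system of martingales. A weighted potential shows that each has size $n^{o(1)}$, however the queries are chosen. This step does not use the memory bound.

\paragraph{Step 4: Showing that few coefficients survive.}
Given an $S$-bit state, the squares of the averaged coefficients of degree $j$ sum to at most $S^jn^{o(1)}$. Each has weight about $p^j$ in $L^2$. When $pS\le n^{-\eps}$, a constant $b$ thus makes the total error polynomially small.

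\section{Proof of the adaptive lower bound: Theorem~\ref{thm:main}}\label{sec:main}

Fix a read-once algorithm with query degree at most $d$. Since no pair is repeated, $y_1,\dots,y_q$ are independent fair signs under $\QQ$. We write $\EE$ for expectation under $\QQ$, and $\mathcal F_t=\sigma(y_1,\dots,y_t)$. For an $\mathcal F_t$-measurable quantity $Z_t$ we write $\widehat Z_t=\EE[Z_t\mid W_t]$. Given $W_{s-1}$, the rest of the run is independent of $\mathcal F_{s-1}$. Hence for $s\le t$ and any function $\varphi$,
\begin{equation}\label{eq:markov}
\EE[Z_{s-1}\,\varphi(W_{s-1},y_s,W_t)]=\EE[\widehat Z_{s-1}\,\varphi(W_{s-1},y_s,W_t)].
\end{equation}

For $x\in\{0,1\}^n$ put $x_{\{u,v\}}=x_ux_v$ and $x_\star=0$. Let $\PP_x$ be the law of the run when the clique is $\{v:x_v=1\}$. Its density with respect to $\QQ$ is
\[\LL(x)=\prod_{t\le q}(1+y_tx_{e_t}).\]
We write $\PP_x(w)$ and $\QQ(w)$ for the probabilities that the final state is $w$. Let $\pi$ be the product measure with $\pi(x_v=1)=p$, and let $\|\cdot\|_\pi$ be the norm of $L^2(\pi)$. Let $\pi_k$ be $\pi$ conditioned on $\sum_vx_v=k$, so that $\PP=\EE_{x\sim\pi_k}\PP_x$. Since $k$ is a mode of the binomial distribution, $\pi_k\le(n+1)\pi$.

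Most of this section proves the following statement.

\begin{proposition}[The final state is almost independent of the clique]\label{prop}
Let $1\le S\le n^{-\eps}/p$, and suppose that one of the following holds:
\begin{itemize}
\item[(I)] $dp^2=o(\log n)$, and $qp^4e^{Cdp^2}\to0$ for every constant $C$;
\item[(II)] $dp^2+qp^4=O(1)$.
\end{itemize}
Then there is a function $z$ with $\EE z(W_q)^2=O(1)$ such that
\[\EE_{x\sim\pi_k}\sum_w|\PP_x(w)-z(w)\QQ(w)|\to0.\]
In case (I) we may take $z=1$.
\end{proposition}

\begin{definition}[Truncated likelihood]
Fix an integer $b\ge2$. Let $\Pi$ be the orthogonal projection of $L^2(\pi)$ onto the polynomials of degree at most $b$. Put
\[f_0=1,\qquad f_t=\Pi\bigl[(1+y_tx_{e_t})f_{t-1}\bigr].\]
\end{definition}

The functions $\chi_A=\prod_{v\in A}\frac{x_v-p}{1-p}$ are orthogonal, with $\|\chi_A\|_\pi^2=(\frac p{1-p})^{|A|}$. Write $f_t=\sum_Ac_t(A)\chi_A$, so that $c_t(A)=0$ for $|A|>b$. Let $f_t^{\ge j}$ be the part of this sum with $|A|\ge j$. Since $x_v\chi_{\{v\}}=x_v=p+(1-p)\chi_{\{v\}}$, for $|A|\le b$ we have
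\begin{equation}\label{eq:coef}
c_t(A)=c_{t-1}(A)+y_t(\TT_{e_t}c_{t-1})(A),
\end{equation}
where $\TT_\star=0$ and, for a pair $e$,
\[(\TT_ec)(A)=\kappa(A,e)\sum_{B\subseteq e}c\bigl((A\setminus e)\cup B\bigr),\qquad \kappa(A,e)=p^{|e\setminus A|}(1-p)^{|e\cap A|}.\]

\begin{lemma}[Truncation errors are not amplified]\label{lem:trunc}
Writing $\widehat f_q(w,x)=\EE[f_q(x)\mid W_q=w]$,
\[\EE_{x\sim\pi}\sum_w\bigl|\PP_x(w)-\QQ(w)\widehat f_q(w,x)\bigr|\le\sum_{t<q}\EE\bigl\|\widehat f_t^{\,\ge b-1}\bigr\|_\pi.\]
\end{lemma}

\begin{proof}
By telescoping,
\[\LL-f_q=\sum_{t\le q}y_t\,(I-\Pi)[x_{e_t}f_{t-1}]\,\prod_{s>t}(1+y_sx_{e_s}).\]
Fix $x$ and a function $h$ with $|h|\le1$. The conditional expectation of $h(W_q)\prod_{s>t}(1+y_sx_{e_s})$ given $\mathcal F_t$ is the mean of $h$ when the algorithm is restarted from $W_t$ with clique $x$. It is therefore a function $H_t(W_t)$ with $|H_t|\le1$. By~\eqref{eq:markov} and linearity,
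\[\EE[h(W_q)(\LL-f_q)(x)]=\sum_t\EE\bigl[y_tH_t(W_t)\,(I-\Pi)[x_{e_t}\widehat f_{t-1}](x)\bigr]\le\sum_t\EE\bigl|(I-\Pi)[x_{e_t}\widehat f_{t-1}](x)\bigr|.\]
Take the supremum over $h$ and average over $x$. Multiplication by $x_{e_t}$ is a contraction of $L^2(\pi)$ and raises degrees by at most $2$. Hence $\|(I-\Pi)[x_{e_t}\widehat f_{t-1}]\|_\pi\le\|\widehat f_{t-1}^{\,\ge b-1}\|_\pi$.
\end{proof}

The next lemma controls systems like~\eqref{eq:coef}. We will need it with vector values and with a forcing term.

\begin{lemma}[Moments stay small under adaptive queries]\label{lem:moment}
Fix integers $b\ge0$ and $\ell\ge4$. There is a constant $C$ such that, with
\[\Gamma=e^{C(1+dp^2)},\qquad\beta=qp^4\Gamma,\]
the following holds whenever $p\Gamma\le1$. For $A\subseteq[n]$ let $G_t(A)=G_{t-1}(A)+y_tZ_t(A)$ take values in a Euclidean space, with $G_0$ deterministic and $G_t(A)=0$ for $|A|>b$. Suppose that $Z_t(A)$ and $\phi_t\ge0$ are $\mathcal F_{t-1}$-measurable, that $Z_t=0$ when $e_t=\star$, and that otherwise
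\[\|Z_t(A)\|\le p^{|e_t\setminus A|}\Bigl(\phi_t+\sum_{B\subseteq e_t}\bigl\|G_{t-1}\bigl((A\setminus e_t)\cup B\bigr)\bigr\|\Bigr).\]
Put $V_t=\sum_Ap^{2|A|}\|G_t(A)\|^\ell$. Then for all $t\le q$,
\[\EE V_t\le\Gamma^{1+2\beta}\Bigl(V_0+(n+1)^b\sum_{s\le q}\EE\phi_s^\ell\Bigr).\]
If moreover $\phi\equiv0$ and $\beta\le1$, then $\EE\|G_t(\emptyset)\|^\ell\le(1+\beta)V_0$.
\end{lemma}

\begin{proof}
We first assume $\beta\le1$.

\emph{Constants.} By Taylor's theorem there is $C_1=C_1(\ell)\ge1$ such that all vectors $a,a'$ satisfy
\begin{equation}\label{eq:taylor}
\tfrac12\bigl(\|a+a'\|^\ell+\|a-a'\|^\ell\bigr)\le\|a\|^\ell+C_1\bigl(\|a\|^{\ell-2}\|a'\|^2+\|a'\|^\ell\bigr).
\end{equation}
Put
\[\theta=10^{-\ell}/8,\quad C_2=5^\ell\theta^{-(b+2)^2},\quad\lambda=16C_1^2C_2+2,\quad\Xi=e^{3\lambda dp^2+1/2}.\]
Choose $C$ so that $\Gamma\ge24\lambda^2\Xi^2+2\theta^{-b^2}\Xi^b$.

\emph{Weights.} Start with $\xi_0(v)=\zeta_0=1$. When $e_t=\{u,v\}$, set
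\begin{gather*}
\xi_t(v)=\xi_{t-1}(v)\bigl(1+\lambda p^2\xi_{t-1}(u)\bigr),\qquad \xi_t(u)=\xi_{t-1}(u)\bigl(1+\lambda p^2\xi_{t-1}(v)\bigr),\\
\zeta_t=\zeta_{t-1}\bigl(1+\lambda p^4\xi_{t-1}(u)\xi_{t-1}(v)\bigr).
\end{gather*}
All other values are left unchanged, and nothing changes when $e_t=\star$. Let $m_t(A)$ be the number of pairs inside $A$ queried up to time $t$, and define
\[\omega_t(A)=\theta^{m_t(A)}\,\zeta_t^{-1}\prod_{v\in A}\xi_t(v)^{-1}\le1.\]
This weight is $\mathcal F_{t-1}$-measurable, and it decreases as $A$ or $t$ grows.

Fix a run, and let $d_v\le d$ be the number of queried pairs that contain $v$. We claim that
\[\log\xi_t(v)\le3\lambda p^2d_v+1/2\qquad\text{for all $t$ and $v$}.\]
Call $u$ heavy if $d_u>1/(6\lambda p^2)$. There are at most $12\lambda qp^2$ heavy vertices. If the claim holds before time $t$, then at those times $\xi(u)\le\Xi$ for heavy $u$ and $\xi(u)\le3$ for all other $u$. Each $u$ is paired with $v$ at most once, so
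\[\log\xi_t(v)\le3\lambda p^2d_v+12\lambda^2qp^4\Xi\le3\lambda p^2d_v+1/2.\]
This proves the claim by induction. It follows that $\xi_t\le\Xi$, that $\zeta_t\le e^{\lambda qp^4\Xi^2}\le1+\beta$, and that $\omega_t(A)\ge1/\Gamma$ for $|A|\le b$.

\emph{One step.} Condition on $\mathcal F_{t-1}$ and suppose that $e=e_t$ is a pair. Fix a set $A^\circ$ disjoint from $e$ with $|A^\circ|\le b$. For $B\subseteq e$, let $g_B$ and $\omega_B$ be the values of $\|G\|$ and $\omega$ at the set $A^\circ\cup B$ at time $t-1$. Let $g'_B$ and $\omega'_B$ be their values at time $t$. Put
\[\Sigma=\phi_t+\sum_Bg_B,\qquad H=\phi_t^\ell+\sum_B\omega_Bg_B^\ell,\qquad\xi_B=\prod_{u\in e\setminus B}\xi_{t-1}(u).\]
We will show that for each of the four sets $B$,
\begin{equation}\label{eq:step}
p^{2|B|}\omega'_B\,\EE(g'_B)^\ell\le(p^{2|B|}-p^4)\,\omega_Bg_B^\ell+p^4H/8.
\end{equation}

Suppose $B=e$. Then $g'_e\le2\Sigma$ and $\omega'_e\le\theta\omega_e$. Also $\omega_e\Sigma^\ell\le5^\ell H$, because $\omega_e$ is the smallest of the four weights. Thus $\omega'_e(g'_e)^\ell\le\theta10^\ell H=H/8$, which gives~\eqref{eq:step}.

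Suppose $B\ne e$. For every $B'\subseteq e$ we have $\omega_B/\omega_{B'}\le\theta^{-(b+2)^2}\xi_B$, and hence $\omega_B\Sigma^\ell\le C_2\xi_BH$. Take $\delta=1/(16C_1C_2\xi_B)$. The assumption $p\Gamma\le1$ gives $p^2\le\delta$. Since $\ell\ge4$ we have
\[g_B^{\ell-2}\Sigma^2\le\delta^{-1}g_B^\ell+\delta\Sigma^\ell,\]
as one sees by separating the cases $\delta\Sigma^2\le g_B^2$ and $\delta\Sigma^2>g_B^2$. The increment of $G(A^\circ\cup B)$ has norm at most $p^{2-|B|}\Sigma$, so~\eqref{eq:taylor} gives
\[\EE(g'_B)^\ell\le g_B^\ell+C_1p^{4-2|B|}\bigl(\delta^{-1}g_B^\ell+(\delta+p^2)\Sigma^\ell\bigr).\]
With $\tau=p^{4-2|B|}\xi_B$, this yields
\[p^{2|B|}\omega_B\,\EE(g'_B)^\ell\le p^{2|B|}\omega_Bg_B^\ell\bigl(1+(\lambda-2)\tau\bigr)+p^4H/8.\]
By construction $\omega'_B\le\omega_B/(1+\lambda\tau)$. Since $\lambda\tau\le\lambda p^2\Xi^2\le1$, we have $(1+(\lambda-2)\tau)/(1+\lambda\tau)\le1-\tau$. As $p^{2|B|}\tau\ge p^4$, inequality~\eqref{eq:step} follows.

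\emph{Summation.} Adding~\eqref{eq:step} over $B$ gives
\[\sum_Bp^{2|B|}\omega'_B\,\EE(g'_B)^\ell\le\sum_Bp^{2|B|}\omega_Bg_B^\ell+p^4\phi_t^\ell.\]
Multiply by $p^{2|A^\circ|}$, sum over $A^\circ$, and iterate over time to obtain
\[\EE\sum_Ap^{2|A|}\omega_t(A)\|G_t(A)\|^\ell\le V_0+(n+1)^b\sum_{s\le t}\EE\phi_s^\ell.\]
The bounds $\omega_t(A)\ge1/\Gamma$ and $\omega_t(\emptyset)\ge1/(1+\beta)$ give both conclusions, the first with the factor $\Gamma$.

If $\beta>1$, split time into at most $1+2\beta$ intervals of length at most $1/(p^4\Gamma)$. Apply the case just proved to each interval, conditionally on the past.
\end{proof}

For a nonnegative random variable $X$, write $X\preceq a$ if $(\EE X^\ell)^{1/\ell}\le n^{o(1)}a$ for every fixed $\ell$. The $o(1)$ terms are uniform in times, sets and algorithms. This relation is preserved by products and by conditional expectations. It is also preserved by maxima over $n^{O(1)}$ variables, and it is enough to verify it with a factor $n^{O(1)/\ell}$ in place of $n^{o(1)}$, provided the $O(1)$ does not depend on $\ell$. Both facts follow by passing to a larger moment.

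If $W$ takes at most $2^S$ values, let $I(W)$ be the logarithm of the reciprocal of the probability of the observed value. Then $I(W)>S+u$ with probability at most $e^{-u}$, so $I(W)\preceq S$.

\begin{lemma}[A small state retains little of a martingale]\label{lem:level}
Let $F_t=\sum_{s\le t}y_sJ_s$, where each $J_s$ is an $\mathcal F_{s-1}$-measurable vector. Let $\sigma$ be a random variable such that $\sum_{s\le t}\langle h,J_s\rangle^2\le\sigma^2$ for all unit vectors $h$. If $\sigma\preceq a$, then $\|\widehat F_t\|\preceq a\sqrt S$.
\end{lemma}

\begin{proof}
Fix a state $w$, and let $h$ be a unit vector in the direction of $\widehat F_t(w)$. Since $\cosh u\le e^{u^2/2}$, for every $\lambda>0$ we have $\EE\exp(\lambda\langle h,F_t\rangle-\lambda^2\sigma^2/2)\le1$. Restrict this expectation to the event $W_t=w$ and apply Jensen's inequality:
\[\lambda\|\widehat F_t(w)\|-\tfrac12\lambda^2\,\EE[\sigma^2\mid W_t=w]\le\log\frac1{\QQ(W_t=w)}.\]
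Optimizing over $\lambda$ gives $\|\widehat F_t\|^2\le2\,\EE[\sigma^2\mid W_t]\,I(W_t)\preceq a^2S$.
\end{proof}

\begin{lemma}[Few coefficients survive conditioning on the state]\label{lem:few}
Under the hypotheses of Proposition~\ref{prop}, for $0\le j\le b$,
\[\max_{t\le q}\sum_{|U|=j}\widehat c_t(U)^2\preceq S^j.\]
\end{lemma}

\begin{proof}
For each fixed $\ell$, the hypotheses give $\Gamma=n^{o(1)}$, $\beta=O(1)$ and $p\le n^{-\eps}$. So Lemma~\ref{lem:moment} applies for large $n$, and $\Gamma^{1+2\beta}=n^{o(1)}$.

We prove a stronger statement, in which a set $A$ is held fixed. Let $X_t^j(A)$ be the vector indexed by the $j$-subsets $U\subseteq[n]$ with entries
\[X_t^j(A)_U=c_t(A\cup U)\,\mathbf 1\{A\cap U=\emptyset\}.\]
It vanishes when $|A|>b-j$. Put $N_j=\max_{t,A}\|\widehat X_t^j(A)\|$ and $N_{-1}=0$. We show by induction that $N_j\preceq S^{j/2}$. Taking $A=\emptyset$ then proves the lemma.

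For $j=0$, apply Lemma~\ref{lem:moment} to $G=c$ with $\phi=0$. Here $V_0=1$, so $\EE|c_t(A)|^\ell\le p^{-2b}n^{o(1)}\le n^{2b+o(1)}$. Hence $N_0\preceq1$.

Now let $j\ge1$, drop the superscript $j$, and put $N=N_{j-1}+N_{j-2}\preceq S^{(j-1)/2}$.

\emph{Separating a forcing term.} For $|A|\le b-j$, equation~\eqref{eq:coef} lets us write
\begin{equation}\label{eq:forced}
X_t(A)=X_{t-1}(A)+y_t\bigl[(\TT_{e_t}X_{t-1})(A)+J_t(A)\bigr],
\end{equation}
where $J_t(A)$ is $\mathcal F_{t-1}$-measurable and is zero when $e_t=\star$. Suppose that $e=e_t$ is a pair. Fix $U$, and put $D=U\cap e$, $U'=U\setminus e$ and $A^\circ=A\setminus e$. If $U'$ meets $A^\circ$, every term of~\eqref{eq:forced} vanishes in coordinate $U$. Otherwise,
\begin{align*}
J_t(A)_U={}&\mathbf 1\{A\cap D=\emptyset\}\,\kappa(A\cup D,e)\sum_{B\subseteq e}c_{t-1}(A^\circ\cup B\cup U')\\
&-\kappa(A,e)\sum_{D\subseteq B\subseteq e}c_{t-1}(A^\circ\cup B\cup U').
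\end{align*}
Thus $J_t(A)_U=0$ when $D=\emptyset$. When $D\ne\emptyset$, in both cases,
\[J_t(A)_U=\sum_{B\subseteq e}\gamma_B\,X_{t-1}^{j-|D|}(A^\circ\cup B)_{U'},\qquad|\gamma_B|\le p^{|e\setminus(A\cup D)|},\]
where $\gamma_B$ depends only on $A$, $e$, $D$ and $B$.

\emph{Bounding the forcing term.} Put $\bar J_t=\EE[J_t\mid W_{t-1}]$. Since $e_t$ is a function of $W_{t-1}$, this is given by the last formula with $\widehat X$ in place of $X$. For a unit vector $h$, put $h_D^2=\sum_{U\supseteq D}h(U)^2$. By Cauchy--Schwarz,
\[\langle h,\bar J_t(A)\rangle^2\le48N^2\sum_{\emptyset\ne D\subseteq e_t}p^{2|e_t\setminus(A\cup D)|}h_D^2.\]
No pair is queried twice, so $\sum_th_{e_t}^2\le j^2$. Also $\sum_vh_{\{v\}}^2=j$. Each vertex $v$ lies in at most $d$ queried pairs, and at most $b$ of these have their other endpoint in $A$. Therefore
\[\sum_t\langle h,\bar J_t(A)\rangle^2\le48N^2\bigl(j^2+j(b+dp^2)\bigr).\]
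Put $F_t(A)=\sum_{s\le t}y_s\bar J_s(A)$ for $|A|\le b-j$, and $F_t(A)=0$ for larger $A$. Lemma~\ref{lem:level} gives
\[\Phi:=\max_{t,A}\|\widehat F_t(A)\|\preceq S^{j/2}.\]

\emph{Propagating the forcing term.} Define $G_t(A)=0$ for $|A|>b-j$. For the other sets put $G_0(A)=0$ and
\[G_t(A)=G_{t-1}(A)+y_t\bigl(\TT_{e_t}(G_{t-1}+\widehat F_{t-1})\bigr)(A).\]
We claim that $\widehat X_t=\widehat G_t+\widehat F_t$. This holds at $t=0$, because $j\ge1$. If it holds before time $t$, then~\eqref{eq:forced} and~\eqref{eq:markov} give, on sets of size at most $b-j$,
\[\widehat X_t=\sum_{s\le t}\EE\bigl[y_s(\TT_{e_s}\widehat X_{s-1}+\bar J_s)\mid W_t\bigr]
=\sum_{s\le t}\EE\bigl[y_s\TT_{e_s}(\widehat G_{s-1}+\widehat F_{s-1})\mid W_t\bigr]+\widehat F_t.\]
The last sum equals $\widehat G_t$, again by~\eqref{eq:markov}. This proves the claim.

Finally, apply Lemma~\ref{lem:moment} to $G$, with $b-j$ in place of $b$ and $\phi_t=4\max_A\|\widehat F_{t-1}(A)\|\le4\Phi$. It gives $\EE\|G_t(A)\|^\ell\le n^{3b+2+o(1)}\,\EE\Phi^\ell$. Hence $\|G_t(A)\|\preceq S^{j/2}$, and so $N_j\preceq S^{j/2}$.
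\end{proof}

\begin{lemma}[Fixing the clique size]\label{lem:slice}
Suppose $k\to\infty$ and $p\to0$. For large $n$, every polynomial $f$ of degree at most $b$ satisfies $\EE_{\pi_k}f^2\le C(b)\|f\|_\pi^2$.
\end{lemma}

\begin{proof}
The function $g(m)=\EE_\pi[f^2\mid\sum_vx_v=m]$ is nonnegative on $\{0,\dots,n\}$, and it is a polynomial of degree at most $2b$. Consider the intervals $[k+2i\sqrt k,\,k+(2i+1)\sqrt k]$ for $0\le i\le2b$. By the central limit theorem, each has binomial probability at least some $c(b)>0$. So each contains an integer $m_i$ with $0\le g(m_i)\le\|f\|_\pi^2/c(b)$. Lagrange interpolation at these points gives $g(k)\le(2b+1)(4b+1)^{2b}\|f\|_\pi^2/c(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Choose $b$ with $\eps(b-1)\ge8$. By Lemma~\ref{lem:few}, the degree-$j$ part of $\widehat f_t$ has squared norm $\preceq(pS)^j\le n^{-\eps j}$. The right side of Lemma~\ref{lem:trunc} is therefore at most $n^{-2+o(1)}$. Since $\pi_k\le(n+1)\pi$, the left side tends to $0$ with $\pi_k$ in place of $\pi$.

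Put $z=\widehat c_q(\emptyset)$. Then $\EE\|\widehat f_q-z\|_\pi^2\le n^{-\eps+o(1)}$, and Lemma~\ref{lem:slice} gives $\EE\,\EE_{\pi_k}|\widehat f_q-z|\to0$. This proves the displayed limit.

It remains to bound $z$. Apply Lemma~\ref{lem:moment} to $c$ with $\ell=4$. In case (II), $\EE z^4\le\Gamma^{1+2\beta}=O(1)$. In case (I), $\EE z^4\le1+\beta\to1$. Also $\EE z=1$, since $c_t(\emptyset)$ is a martingale. Hence $\EE(z-1)^2\to0$, and $z$ can be replaced by $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (b) and (c), take $d=n$. Then $dp^2=k^2/n$ and $qp^4=(q/n^2)(k^2/n)^2$. Condition (I) holds in case (b), and also when $k=o(\sqrt n)$, so the advantage tends to $0$. When $k=O(\sqrt n)$, condition (II) holds. By Cauchy--Schwarz, every set $E$ of final states then satisfies $\PP(E)\le O(\sqrt{\QQ(E)})+o(1)$. This keeps the advantage bounded away from $1$.

For (a) we use the Misra--Gries summary~\cite{MG82}. With $m$ counters, it deterministically processes a stream of at most $N$ vertices in $O(m\log(nN))$ bits. At all times it provides an estimate of each vertex's count that is at most the true count and at least the true count minus $N/m$.

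Put $\Delta=\lceil p^{-2}\rceil$. Given an algorithm $\mathcal A$, define $\mathcal A'$ as follows. It runs $\mathcal A$ and feeds the endpoints of each requested pair to a summary with $\lceil2q/\Delta\rceil$ counters. When the estimate of a vertex reaches $\Delta$, that vertex is added permanently to a list $\mathcal H$ kept in the state. When $\mathcal A$ requests a pair that meets $\mathcal H$, the algorithm $\mathcal A'$ selects $\star$ and passes the random sign to $\mathcal A$.

The list has size at most $2q/\Delta\le2n^{-\eps}/p$, so $\mathcal A'$ has memory at most $n^{-\eps/2}/p$ for large $n$. A vertex outside $\mathcal H$ has true count below $2\Delta$, so the query degree of $\mathcal A'$ is at most $2\Delta$. Also $qp^4\le p\to0$. Thus condition (I) holds for $\mathcal A'$. By Proposition~\ref{prop}, the joint law of $K$ and the final state of $\mathcal A'$ under $\PP$ is within $o(1)$ in total variation of the law in which the state is independent of $K$ and distributed as under $\QQ$. Consequently $\mathcal A'$ has advantage $o(1)$, and its final list satisfies
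\[\PP(\mathcal H\cap K\ne\emptyset)\le p\cdot2n^{-\eps}/p+o(1)=o(1).\]
Under $\QQ$ the two algorithms have the same output distribution. Given $K$, they assign the same probability to every answer sequence whose final list avoids $K$. So $\mathcal A$ has advantage $o(1)$ as well.
\end{proof}

\section{Proof of the multi-pass lower bound: Theorem~\ref{thm:passes}}

We keep the notation $\pi$, $\chi_A$, $\PP_x$, $I(\cdot)$ and $\preceq$. Let $M=\{e_1,\dots,e_q\}$ be an ordered mask of maximum degree $d$, and put $y_t=Y_{e_t}$. We first work under the assumption that, for a fixed $\eta>0$,
\begin{equation}\label{eq:sparse}
\max\bigl\{dp^2,\ |M|^{1/2}p^2,\ Sp\bigr\}=O(n^{-\eta}).
\end{equation}
Here it suffices to truncate by the number of edges. Put
\[\Lambda_m(x)=\sum_{F\subseteq M,\ |F|=m}\ \prod_{e\in F}Y_ex_e,\qquad\Lambda_{<b}=\sum_{0\le m<b}\Lambda_m.\]
We use hypercontractivity~\cite[Theorem 9.21]{OD14}: a polynomial $P$ of degree at most $j$ in independent fair signs satisfies $\|P\|_\ell\le\ell^{j/2}\|P\|_2$ for all real $\ell\ge2$.

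\begin{lemma}[Short summaries lose the high-order terms]\label{lem:oneshot}
Assume~\eqref{eq:sparse} and fix $m\ge1$. If $\Omega$ is any function of $Y$ with at most $2^S$ values, then $\|\EE[\Lambda_m\mid\Omega]\|_\pi^2\preceq n^{-\eta\sqrt m}$.
\end{lemma}

\begin{proof}
Let $H$ be a graph with $m$ edges and no isolated vertices. Designate $j$ of its vertices as roots, and let $g$ be the number of other vertices. For a placement $\mathbf u$ of the roots in $[n]$, let $G_{\mathbf u}$ be the sum of $\prod_{a\in E(H)}Y_{\psi(a)}$ over the embeddings $\psi$ of $H$ in $M$ that extend $\mathbf u$.

Substitute $x_v=p+(1-p)\chi_{\{v\}}$ in $\Lambda_m$. The coefficient of $\chi_U$ is then a linear combination, with $O(1)$ terms and bounded coefficients, of quantities $p^gG_{\mathbf u}$ in which $\mathbf u$ is an ordering of $U$. Since $j+g\ge\sqrt m$, it suffices by~\eqref{eq:sparse} to prove
\begin{equation}\label{eq:shape}
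\|\EE[G\mid\Omega]\|^2\preceq S^j(n^{-\eta}p^{-2})^g,\qquad\text{where }G=(G_{\mathbf u})_{\mathbf u}.
\end{equation}
Each $\mathbf u$ has $O((n^{-\eta}p^{-2})^g)$ extensions. Indeed, there are at most $2|M|$ choices for the first edge of each component without a root, and at most $d$ choices for each remaining non-root.

Color the pairs in $M$ independently and uniformly by the edges of $H$. Keep only the embeddings that send each edge $a$ to a pair of color $a$. Averaging over colorings returns $m^{-m}G$. So it suffices to prove~\eqref{eq:shape}, uniformly, for the restricted sum under a fixed coloring.

Choose a set $H_1$ of at most $j$ edges of $H$ that covers all the roots. Group the embeddings by their restriction $\psi_1$ to the vertices of $H_1$:
\[G_{\mathbf u}=\sum_{\psi_1\text{ extending }\mathbf u}B_{\psi_1}\prod_{a\in H_1}Y_{\psi_1(a)}.\]
The polynomials $B_{\psi_1}$ involve only colors outside $H_1$. Each monomial arises from $O(1)$ embeddings, so $\EE B_{\psi_1}^2$ is at most a constant times the number of extensions of $\psi_1$. Hypercontractivity gives
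\[\sigma^2:=\max_{\mathbf u}\sum_{\psi_1\text{ extending }\mathbf u}B_{\psi_1}^2\preceq(n^{-\eta}p^{-2})^g.\]
Fix a unit vector $h$, and condition on the entries with colors outside $H_1$. Then $\langle h,G\rangle$ is a polynomial of degree at most $j$ with second moment $O(\sigma^2)$. Hence $\|\langle h,G\rangle/\sigma\|_\ell=O(\ell^{j/2})$ uniformly in $\ell\ge2$, where $0/0=0$.

For a value $w$ of $\Omega$, take $h$ in the direction of $\EE[G\mid\Omega=w]$. By Cauchy--Schwarz and H\"older,
\[\|\EE[G\mid\Omega=w]\|\le\EE[\sigma^2\mid\Omega=w]^{1/2}\cdot O(\ell^{j/2})\,\QQ(\Omega=w)^{-1/\ell}.\]
Choose $\ell=2+\log(1/\QQ(\Omega=w))$. Since $I(\Omega)\preceq S$, this proves~\eqref{eq:shape}.
\end{proof}

\begin{lemma}[Induction on the number of passes]\label{lem:passes}
Assume~\eqref{eq:sparse}. For all fixed $r\ge0$ and $C>0$ there is a constant $b$ such that, for large $n$, the final state $W$ of every $r$-pass algorithm satisfies
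\[\EE_{x\sim\pi}\sum_w\bigl|\PP_x(w)-\QQ(w)\,\EE[\Lambda_{<b}(x)\mid W=w]\bigr|\le n^{-C}.\]
\end{lemma}

\begin{proof}
For $r=0$ the state is constant and the left side is zero. Let $r\ge1$. Group the terms of $\LL$ that have at least $b$ edges according to their $b$-th edge:
\[\LL-\Lambda_{<b}=\sum_{t\le q}y_tx_{e_t}\,P_t\,\LL_{>t}.\]
Here $P_t$ is $\Lambda_{b-1}$ for the mask $\{e_1,\dots,e_{t-1}\}$, and $\LL_{>t}=\prod_{s>t}(1+y_sx_{e_s})$.

Fix $t$. Let $\Omega$ record $y_t$, the state just before $e_t$ is read in each of the $r$ passes, and the state at the end of each of the first $r-1$ passes. It takes $2^{O(S)}$ values. Each event $\{\Omega=w\}$ is the intersection of a condition on $y_{<t}$ with a condition on $y_{\ge t}$. Also $W$ is determined by $\Omega$ and $y_{>t}$. So $y_{<t}$ is independent of $(y_{\ge t},W)$ given $\Omega$. With $\widehat P=\EE[P_t\mid\Omega]$, every $|h|\le1$ therefore satisfies
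\[\EE\bigl[h(W)\,y_tx_{e_t}P_t\,\LL_{>t}\bigr]\le\EE\bigl[|\widehat P|\,\LL_{>t}\bigr].\]

Now fix $y_{\le t}$. Then $\Omega$ is a function of the final state $W'$ of an $(r-1)$-pass algorithm with memory $O(S)$ on the mask $\{e_{t+1},\dots,e_q\}$. Apply the induction hypothesis to this algorithm with $C'=C+2b+3$. It provides a constant $b'$ and an approximation $\widehat P'=\EE[\Lambda_{<b'}\mid W']$ for that mask. Lemma~\ref{lem:oneshot} gives $\EE\|\widehat P'\|_\pi^2\le2$ for large $n$. Since $|\widehat P|\le n^{2b}$, averaging over $y_{\le t}$ and using Cauchy--Schwarz gives
\[\EE_\pi\EE\bigl[|\widehat P|\,\LL_{>t}\bigr]\le\bigl(2\,\EE\|\widehat P\|_\pi^2\bigr)^{1/2}+n^{2b-C'}\le n^{-\eta\sqrt{b-1}/2+o(1)}+n^{-C-3}.\]
The last step uses Lemma~\ref{lem:oneshot} again. Choose $b$ with $\eta\sqrt{b-1}/2>C+3$, and sum over $t\le n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:passes}]
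Suppose first that~\eqref{eq:sparse} holds. Apply Lemma~\ref{lem:passes} with $C=2$, and use $\pi_k\le(n+1)\pi$. The polynomial $\EE[\Lambda_{<b}\mid W]-1$ has degree at most $2b$ in $x$. By Lemmas~\ref{lem:oneshot} and~\ref{lem:slice}, it tends to $0$ in $L^2(\QQ\otimes\pi_k)$. Hence the advantage tends to $0$.

If $k\le n^{1/2-\eps}$, then~\eqref{eq:sparse} holds with $\eta=\eps$. Suppose instead that $|M|\le n^{-\eps}p^{-3}$. At most $2n^{-\eps/2}/p$ vertices have mask degree above $n^{-\eps/2}p^{-2}$, and with probability $1-o(1)$ none of them is in $K$. So we may replace the entries at these vertices by signs from the algorithm's random string, changing the advantage by $o(1)$. The remaining mask satisfies~\eqref{eq:sparse} with $\eta=\eps/2$.
\end{proof}

\section{Proof of the low-degree lower bound: Theorem~\ref{thm:ld}}

Let the degree be at most $D\le C\log n$. For $F\subseteq M$ with vertex set $V(F)$, we have $\EE_\PP\prod_{e\in F}Y_e=\PP(V(F)\subseteq K)\le p^{|V(F)|}$. Expand $f$ in the Fourier basis and apply Cauchy--Schwarz. It then suffices to show that
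\[\sum_{F\subseteq M,\ 1\le|F|\le D}p^{2|V(F)|}\to0.\]

Choose a maximal matching in each $F$, and suppose it has $m$ edges. Its $2m$ vertices cover $F$. So $F$ is determined by the matching, the other edges among these $2m$ vertices, and the neighborhood among them of each remaining vertex. For $0<s\le1$ we have $1\le s^{|F|-D}$. The graphs whose matching has $m$ edges therefore contribute at most
\[(|M|p^4)^m\,s^{-D}\,(1+s)^{2m^2}\bigl(1+p^2(1+s)^{2m}\bigr)^n.\]
By hypothesis $np^2=o(\log n)$, and so $|M|p^4\le n^{-\eps}\log^2n$ for large $n$. Fix $m_0$ such that $C\log m\le\eps m/4$ for all $m>m_0$.

For $m\le m_0$, take $s=1$. The contribution is at most
\[(|M|p^4)^m4^{m^2}\exp(4^mnp^2)\le n^{-\eps m+o(1)}.\]
For $m>m_0$, take $s=1/m$. The contribution is at most
\[(|M|p^4)^m\,n^{\eps m/4}\,e^{2m}\exp(e^2np^2)\le n^{-\eps m/2}\]
for large $n$, uniformly in $m$. The sum over $m\ge1$ tends to $0$. \qed

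\section{Proof of the upper bound: Theorem~\ref{thm:upper}}\label{sec:upper}

Fix disjoint vertex sets $V_L$ and $V_R$, of sizes $L$ and $R$, such that
\begin{equation}\label{eq:ub}
pL\to\infty,\qquad p^2R\to\infty,\qquad Lp^2e^{p^2R/8}\to\infty.
\end{equation}
For each $i\in V_L$ in turn, compute $D_i=\sum_{j\in V_R}Y_{\{i,j\}}$ and add
\[\varphi_i=\mathbf 1\{D_i\ge pR/2\}-\mathbf 1\{D_i\le-pR/2\}\]
to a running total. Accept if the total is at least $pL/4$. This reads $LR$ entries once each and uses $O(\log n)$ bits.

Given $K$, the variables $\varphi_i$ are independent. Under $\QQ$, and for $i\notin K$ under $\PP$, each has mean zero and, by Hoeffding's inequality, variance at most $2e^{-p^2R/8}$. By~\eqref{eq:ub} and Chebyshev's inequality, their sum is $o(pL)$ in probability. So the test rejects under $\QQ$ with probability $1-o(1)$.

Under $\PP$, with probability $1-o(1)$ we have $|K\cap V_L|\ge3pL/4$ and $|K\cap V_R|\ge3pR/4$. For such $K$ and $i\in K\cap V_L$, Hoeffding's inequality gives $\varphi_i=1$ except with probability $e^{-p^2R/32}=o(1)$. By Markov's inequality these vertices contribute at least $pL/2$ with probability $1-o(1)$, and so the test accepts.

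Condition~\eqref{eq:ub} holds with the following choices. In case (a), take $L=\lceil p^{-1}\log n\rceil$ and $R=\lceil8p^{-2}\log n\rceil$, both at most $n/2$ for large $n$. In case (b), take $L=\lfloor n^{1-\eta}\rfloor$ and $R=\lfloor n/2\rfloor$. In case (c), take $L=R=\lfloor n/2\rfloor$. \qed

\end{document}
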